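\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\pro}{\langle}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{A short proof of the averaging lemma for Radiative Transfer in the half-space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alonso and Cuba showed that solutions of the forward-peaked Radiative Transfer equation in the half-space gain a fraction of a spatial derivative up to the boundary. We deduce this from an elementary inequality on the sphere and one weighted energy identity. The argument gives a somewhat larger exponent, in time as well as in space, under a weaker condition on the incoming radiation.
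\end{abstract}

\section{Introduction}
Radiation crossing a scattering medium is described by its intensity $u(t,x,\theta)$ at time $t$, position $x$ and direction $\theta$. When the medium fills $\R^d_+=\{x_d>0\}$, with $d\geq3$, and is lit with intensity $g$, the radiative transfer equation (RTE) reads
\begin{equation}\label{rte}
\left\{
\begin{array}{cll}
\partial_tu+\theta\cdot\nabla_xu=\I(u)&\text{in}&(t_0,t_1)\times\R^d_+\times\Sp,\\
u=g&\text{on}&(t_0,t_1)\times\{x_d=0\}\times\{\theta_d>0\}.
\end{array}\right.
\end{equation}
Scattering acts on $\theta$ alone, through the form
\begin{equation}\label{form}
\pro{\I(\varphi),\psi}=-\frac12\iint\big(\varphi(\theta')-\varphi(\theta)\big)\big(\psi(\theta')-\psi(\theta)\big)\,b_s(\theta,\theta')\dd\theta'\dd\theta .
\end{equation}
We fix $s\in(0,1)$ and a forward-peaked kernel
\begin{equation}\label{kernel}
b_s(\theta,\theta')=\frac{b(\theta\cdot\theta')}{(1-\theta\cdot\theta')^{\frac{d-1}2+s}},\qquad b(z)=b(1)+(1-z)^{1+s}h(z),
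\end{equation}
where $b(1)>0$ and $0\leq h\in L^1(-1,1)$.

\smallskip\noindent
In the whole space, the smoothing effect of the RTE was established in \cite{AS,GPR}, building on Bouchut's work \cite{Bouchut}. In the half-space, the main theorem of Alonso and Cuba \cite[Theorem 2.1]{AC} states that the extension of $u$ by zero has $s_0=\frac{s/8}{2s+1}$ spatial derivatives in $L^2$. Their proof mollifies on the sphere, splits a resolvent formula into four terms and optimizes two parameters. The bounds for three of these terms come from \cite{AS}, and the main one rests on a stereographic representation of $\I$ and on $L^p$ estimates.

\smallskip\noindent
The proof below needs none of these tools. We multiply the equation by $\theta_d$, after which an energy identity bounds every boundary term in $L^2$. The transport symbol becomes $\theta_d(\omega+k\cdot\theta)$. The extra factor is harmless, because all we ask of the symbol is that it not be small on most of a spherical cap. Grazing directions and resonant directions are thus handled by the same observation, applied twice.

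\smallskip\noindent
Several ingredients have close relatives in the literature. Separating the velocities where the symbol is small goes back to \cite{GLPS}. Transfer of regularity was reduced to an uncertainty inequality in \cite{AMUXY}. Nystr\"om \cite[Lemma 2.2]{Nystrom} proves such an inequality from Poincar\'e's inequality on small cubes, and \eqref{poincare} below is a fractional and spherical form of that step. Other proofs of transfer of regularity, for Euclidean velocities and without boundary, are given in \cite{Auscher,Niebel,Zhu}. The closest treatment of the boundary is that of Kim and Weidner \cite[Section 3]{KW} for the kinetic Fokker--Planck equation: they extend by zero and regard the trace as a source of Sobolev order below $-\frac12$, an idea also present in \cite{AC}. Constructing traces by testing with the normal velocity times the solution is a known device, see for instance \cite[Proposition 4.3]{Silvestre}.

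\smallskip\noindent
The rest of Section 1 contains the notation and the energy identity. Section 2 proves the averaging lemma. The Appendix only serves to pass to the stereographic norms in which \cite{AC} states the result.

\subsection{Weak solutions and notation.}
Write $x=(\bar x,x_d)$, $X=\partial_t+\theta\cdot\nabla_x$, and
\[
Q=(t_0,t_1)\times\R^d_+,\qquad\Sigma=(t_0,t_1)\times\{x_d=0\}\times\Sp,\qquad\Sigma_\pm=\Sigma\cap\{\pm\theta_d<0\}.
\]
All integrals are taken with respect to the unweighted Lebesgue and surface measures. Let $\theta_d^{3/2}g\in L^2(\Sigma_-)$. A real function $u\in\mathcal C([t_0,t_1);L^2(\R^d_+\times\Sp))$, of any sign, is called a solution of \eqref{rte} if
\begin{equation}\label{weak}
\int_{Q\times\Sp}u\,\big(X\psi+\I(\psi)\big)+\int_{\Sigma_-}\theta_d\,g\,\psi=0
\end{equation}
for all $\psi\in\mathcal C_c^\infty((t_0,t_1)\times\R^d\times\Sp)$ whose support meets $\Sigma$ only in $\Sigma_-$. Here $\I(\psi)$ is a bounded function, since the first order Taylor term of $\psi$ cancels in the principal value.

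Functions on $Q$ are extended by zero to $\R^{1+d}$ before Fourier transforms or fractional derivatives are taken. The constants in $\lesssim$ depend only on $d$, $s$, the exponent $\sigma$ of Theorem \ref{main} and the fixed kernel, which enters through $b(1)$ and $\norm h_{L^1}$ as it does in the proof in \cite{AC}. They never depend on $t_0$ or $t_1$.

\subsection{Angular spaces.}
The space $H^s_\theta$ is given by the norm
\[
\norm\varphi^2_{H^s_\theta}=\norm\varphi^2_{L^2_\theta}+[\varphi]^2,\qquad[\varphi]^2=\iint\frac{|\varphi(\theta)-\varphi(\theta')|^2}{|\theta-\theta'|^{d-1+2s}}\dd\theta'\dd\theta,
\]
and $H^{-s}_\theta$ is its dual for the pairing which extends $\int\varphi\psi\dd\theta$. By \eqref{kernel}, $b_s$ is a positive multiple of $|\theta-\theta'|^{-(d-1+2s)}$ plus a nonnegative symmetric kernel whose integral in $\theta'$ is $|\mathbb S^{d-2}|\int_{-1}^1h(z)(1+z)^{\frac{d-3}2}\dd z<\infty$. Hence the Cauchy--Schwarz inequality in \eqref{form} gives
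\begin{equation}\label{bounded}
\norm{\I(\varphi)}_{H^{-s}_\theta}\lesssim\norm\varphi_{H^s_\theta}.
\end{equation}
Next, if $|m|\leq1$ and $m$ is $L$-Lipschitz with $L\geq1$, then
\begin{equation}\label{product}
\norm{m\varphi}_{H^{\pm s}_\theta}\lesssim L^s\norm\varphi_{H^{\pm s}_\theta}.
\end{equation}
Indeed, $|(m\varphi)(\theta)-(m\varphi)(\theta')|\leq|\varphi(\theta)-\varphi(\theta')|+|\varphi(\theta)|\min\{2,L|\theta-\theta'|\}$, while
\[
\int_0^\infty\min\{2,L\rho\}^2\rho^{-1-2s}\dd\rho\lesssim L^{2s}.
\]
This proves the estimate in $H^s_\theta$, and the one in $H^{-s}_\theta$ follows by duality.

\subsection{Weighted energy estimate.}
Throughout the paper we set
\[
M:=\norm{u(t_0)}_{L^2_{x,\theta}}+\norm u_{L^2(Q;H^s_\theta)}+\norm{\theta_d^{3/2}g}_{L^2(\Sigma_-)}.
\]
\begin{prop}\label{energy}
Let $t_1<\infty$ and let $u\in\mathcal C([t_0,t_1];L^2_{x,\theta})\cap L^2(Q;H^s_\theta)$ be a solution of \eqref{rte}. There is $G\in L^2(\Sigma)$ such that the extension of $u$ by zero satisfies
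\begin{equation}\label{extended}
Xu=\I(u)+u(t_0)\,\delta_{t=t_0}-u(t_1)\,\delta_{t=t_1}+G\,\delta_{x_d=0}\qquad\text{in }\mathcal D'(\R^{1+d}\times\Sp),
\end{equation}
and
\begin{equation}\label{traces}
\norm{\theta_d\,u(t_1)}_{L^2_{x,\theta}}+\norm{\theta_d\,G}_{L^2(\Sigma)}\lesssim M.
\end{equation}
\end{prop}
\begin{proof}
Take $\eta\in\mathcal C^\infty_c(\R^d_+)$ with integral one, and put $u_\epsilon(t,x,\theta)=\int\eta(y)\,u(t,x+\epsilon y,\theta)\dd y$ for $x_d\geq0$. Then $Xu_\epsilon=\I(u_\epsilon)$ in $Q\times\Sp$, and $u_\epsilon\to u$ in $\mathcal C([t_0,t_1];L^2_{x,\theta})\cap L^2(Q;H^s_\theta)$. Moreover $\nabla_xu_\epsilon\in L^2(Q;H^s_\theta)$, so that $\partial_tu_\epsilon\in L^2(Q;H^{-s}_\theta)$.

Let $f$ be $u_\epsilon$ or $u_\epsilon-u_{\epsilon'}$, and let $j\in\{1,2\}$. The regularity just noted allows us to pair $Xf=\I(f)$ with $2\theta_d^jf$ and integrate by parts:
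\begin{equation}\label{identity}
\bigg[\int_{\R^d_+\times\Sp}\theta_d^j\,f^2\bigg]_{t=t_0}^{t=t_1}-\int_\Sigma\theta_d^{j+1}f^2=2\int_Q\pro{\I(f),\theta_d^jf}.
\end{equation}
By \eqref{bounded} and \eqref{product}, the right side is $\lesssim\norm f^2_{L^2(Q;H^s_\theta)}$ in absolute value.

The choice $j=1$, $f=u_\epsilon-u_{\epsilon'}$ shows that $G_\epsilon:=\theta_du_\epsilon|_\Sigma$ converges in $L^2(\Sigma)$ to some $G$. Formula \eqref{extended} holds for $(u_\epsilon,G_\epsilon)$ by integration by parts, hence for $(u,G)$. Comparing it with \eqref{weak}, we find $G=\theta_dg$ on $\Sigma_-$. The choice $j=2$, $f=u_\epsilon$ now gives in the limit
\[
\norm{\theta_du(t_1)}^2_{L^2_{x,\theta}}+\int_{\Sigma_+}|\theta_d|\,G^2\lesssim\norm{u(t_0)}^2_{L^2_{x,\theta}}+\int_{\Sigma_-}\theta_d^3\,g^2+\norm u^2_{L^2(Q;H^s_\theta)}.
\]
Since $|\theta_d|\leq1$, this implies \eqref{traces}.
\end{proof}
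\begin{rem}
In \cite{AC} the terms of \eqref{extended} carried by $\{t=t_1\}$ and by $\Sigma_+$ are left out on grounds of causality. The extension by zero does produce them, so we keep both and estimate them by \eqref{traces}.
\end{rem}

\section{Averaging lemma up to the boundary}
We denote by $\widehat u(\xi)$ the Fourier transform of $u$ in $(t,x)$, where $\xi=(\omega,k)\in\R\times\R^d$ and $k=(\bar k,k_d)$.

\begin{thm}\label{main}
Let $d\geq3$, $s\in(0,1)$ and $0<\sigma<\frac s{8+12s}$. Every solution $u$ of \eqref{rte} with $M<\infty$ satisfies
\begin{equation}\label{estimate}
\norm{(-\Delta_{t,x})^{\sigma/2}u}_{L^2(\R^{1+d}\times\Sp)}\lesssim\norm{u(t_0)}_{L^2_{x,\theta}}+\norm u_{L^2(Q;H^s_\theta)}+\norm{\theta_d^{3/2}g}_{L^2(\Sigma_-)}.
\end{equation}
\end{thm}
\noindent
The gain of regularity comes from the following inequality, in which the equation plays no role.

\begin{prop}\label{sphere}
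Let $P(\theta)=\theta_d(\omega+k\cdot\theta)$ with $\omega^2+|k|^2=1$. For all $0<r\leq1$ and all complex valued $\varphi\in H^s_\theta$,
\begin{equation}\label{uncertainty}
r^{-2s}\norm\varphi^2_{L^2_\theta}\lesssim\norm\varphi^2_{H^s_\theta}+r^{-8-12s}\norm{P\varphi}^2_{H^{-s}_\theta}.
\end{equation}
\end{prop}
\begin{proof}
Let $B(p,r)$ be the cap with center $p$ and geodesic radius $r$, and let $a(\theta)=\omega+k\cdot\theta$. We claim that
\begin{equation}\label{caps}
B(p,r)\ \text{contains a cap of radius $r/4$ on which}\ |a|\geq\tfrac12\sin^2(r/8).
\end{equation}
If $|k|\leq\frac12$, then $|a|\geq\frac13$ everywhere. Otherwise write $a=\omega+|k|\cos\alpha$, where $\alpha\in[0,\pi]$ is the distance to $k/|k|$. Move from $p$ a distance $3r/4$ along a meridian, towards the farther of the poles $\pm k/|k|$, and call the endpoint $q$. The caps $B(p,r/4)$ and $B(q,r/4)$ lie in $B(p,r)$. For $\theta$ in the first and $\theta'$ in the second we have $|\alpha-\alpha'|\geq r/4$, hence
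\[
|a(\theta)-a(\theta')|=2|k|\sin\frac{\alpha+\alpha'}2\,\sin\frac{|\alpha-\alpha'|}2\geq\sin^2\frac{\alpha-\alpha'}2\geq\sin^2\frac r8 .
\]
So the two caps cannot both contain a point where $|a|<\frac12\sin^2(r/8)$, which proves \eqref{caps}.

Apply \eqref{caps} to $a$ and then, inside the cap obtained, to $\theta_d$, which is a function of the same form. It follows that every $B(\theta,r)$ contains a cap of radius $r/16$ lying in
\[
E:=\{|P|\geq\mu\},\qquad\mu:=c\,r^4,
\]
where $c\in(0,1)$ is an absolute constant. Average $|\varphi(\theta)|^2\leq2|\varphi(\theta)-\varphi(\theta')|^2+2|\varphi(\theta')|^2$ over $\theta'$ in this cap to get
\[
|\varphi(\theta)|^2\lesssim r^{1-d}\int_{B(\theta,r)}\Big(|\varphi(\theta)-\varphi(\theta')|^2+\mathbf 1_E(\theta')|\varphi(\theta')|^2\Big)\dd\theta'.
\]
Integration in $\theta$ gives
\begin{equation}\label{poincare}
\norm\varphi^2_{L^2_\theta}\lesssim r^{2s}[\varphi]^2+\int_E|\varphi|^2\dd\theta .
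\end{equation}

To bound the last term, let $m=\mu P/(P^2+\mu^2)$. Then $|m|\leq1$ and $Pm\geq\frac\mu2\mathbf 1_E$. Also $m$ is $(3/\mu)$-Lipschitz, because $P$ is $3$-Lipschitz. By \eqref{product},
\[
\int_E|\varphi|^2\dd\theta\leq\frac2\mu\pro{P\varphi,m\overline\varphi}\lesssim\mu^{-1-s}\norm{P\varphi}_{H^{-s}_\theta}\norm\varphi_{H^s_\theta}.
\]
Thus $r^{-2s}\norm\varphi^2_{L^2_\theta}\lesssim\norm\varphi^2_{H^s_\theta}+r^{-4-6s}\norm{P\varphi}_{H^{-s}_\theta}\norm\varphi_{H^s_\theta}$, and Young's inequality yields \eqref{uncertainty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fatou's lemma it suffices to treat the intervals $(t_0,t_1')$ with $t_1'<t_1$, so we may assume that Proposition \ref{energy} applies. Multiply \eqref{extended} by $\theta_d$ and take the Fourier transform. For $R(\xi):=\mathrm i\,\theta_d(\omega+k\cdot\theta)\,\widehat u(\xi)$ we obtain
\[
R(\xi)=\theta_d\,\I(\widehat u(\xi))+\mathrm e^{-\mathrm i\omega t_0}\theta_d\,\widehat{u(t_0)}(k)-\mathrm e^{-\mathrm i\omega t_1}\theta_d\,\widehat{u(t_1)}(k)+\theta_d\,\widehat G(\omega,\bar k).
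\]
The $L^2_\theta$ norm of each of the last three terms is independent of one variable, namely $\omega$ or $k_d$. For $\gamma>1$, the integral of $(1+|\xi|)^{-\gamma}$ in that variable is at most $2/(\gamma-1)$. Plancherel's theorem, together with \eqref{bounded}, \eqref{product} and \eqref{traces}, therefore gives
\begin{equation}\label{source}
\int_{|\xi|\geq1}|\xi|^{-\gamma}\norm{R(\xi)}^2_{H^{-s}_\theta}\dd\xi\lesssim M^2,\qquad\gamma:=2-\frac{(8+12s)\,\sigma}s>1 .
\end{equation}
For $|\xi|\geq1$, apply Proposition \ref{sphere} to $\widehat u(\xi)$, with the unit vector $\xi/|\xi|$ and $r=|\xi|^{-\sigma/s}$:
\[
|\xi|^{2\sigma}\norm{\widehat u(\xi)}^2_{L^2_\theta}\lesssim\norm{\widehat u(\xi)}^2_{H^s_\theta}+|\xi|^{-\gamma}\norm{R(\xi)}^2_{H^{-s}_\theta}.
\]
For $|\xi|<1$ the first term on the right is enough. Integrating in $\xi$ and using \eqref{source} proves \eqref{estimate}.
\end{proof}

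\noindent
To state the result in the notation of \cite{AC}, define for $v\in\R^{d-1}$
\[
\pro v=\sqrt{1+|v|^2},\qquad\mathcal J(v)=\frac{(2v,\,|v|^2-1)}{\pro v^2}\in\Sp,\qquad U_{\mathcal J}=\frac{u\circ\mathcal J}{\pro v^{d-1-2s}}.
\]
On $H^s_\theta$, the quantity $\norm{(-\Delta_v)^{s/2}U_{\mathcal J}}_{L^2_v}$ is an equivalent norm \cite[Section 2.2]{AS}. It is the one that occurs in the proof of \cite[Theorem 2.1]{AC} and in \cite[Corollary 2.2]{AC}, whereas the theorem itself is printed with $(-\Delta_v)^s$. We cover both versions.

\begin{cor}[Theorem 2.1 of \cite{AC}]\label{original}
Let $d\geq3$, $s\in(0,1)$, $s_0=\frac{s/8}{2s+1}$ and $\nu\in\{\frac s2,s\}$. Every solution of \eqref{rte} satisfies
\begin{multline*}
\norm{(-\Delta_x)^{s_0/2}u}_{L^2((t_0,t_1)\times\R^d\times\Sp)}\lesssim\norm{u(t_0)}_{L^2_{x,\theta}}+\norm u_{L^2(Q\times\Sp)}\\
+\norm{(-\Delta_v)^\nu U_{\mathcal J}}_{L^2(Q\times\R^{d-1})}+\norm{\theta_d\,g}_{L^2(\Sigma_-)}.
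\end{multline*}
The same holds with $\theta_d^{3/2}g$ in place of $\theta_d\,g$.
\end{cor}
\begin{proof}
Take $\sigma=s_0=\frac s{8+16s}$ in Theorem \ref{main} and use $|k|\leq|\xi|$. The right side dominates $M$ by Proposition \ref{stereo}, since $\theta_d^{3/2}\leq\theta_d$ on $\Sigma_-$.
\end{proof}

\appendix
\section{Appendix}
The comparison below is a change of coordinates, except near the pole $e_d$ of the stereographic projection. There the norm with $\nu=s$ degenerates, and the dissipation of the equation replaces it.

\begin{prop}\label{stereo}
Let $u$ be a solution of \eqref{rte} and $\nu\in\{\frac s2,s\}$. Then
\[
\norm u_{L^2(Q;H^s_\theta)}\lesssim N+\norm{(-\Delta_v)^\nu U_{\mathcal J}}_{L^2(Q\times\R^{d-1})},
\]
where $N:=\norm{u(t_0)}_{L^2_{x,\theta}}+\norm u_{L^2(Q\times\Sp)}+\norm{\theta_d^{3/2}g}_{L^2(\Sigma_-)}$.
\end{prop}
\begin{proof}
We may assume that the right side is finite and, by decreasing $t_1$, that $t_1<\infty$ and $u$ is continuous up to $t_1$. Fix a smooth function $0\leq\chi(\theta)\leq1$, supported in $\{\theta_d>\frac12\}$ and equal to one near $e_d$.

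\smallskip\noindent
\textit{Away from the pole.} Fix $(t,x)$. Let $\kappa$ be a Schwartz function on $\R^{d-1}$ whose Fourier transform equals one near the origin. Since $2\nu\geq s$,
\[
\norm{U_{\mathcal J}-\kappa*U_{\mathcal J}}_{H^s(\R^{d-1})}\lesssim\norm{(-\Delta_v)^\nu U_{\mathcal J}}_{L^2_v}.
\]
On a fixed ball, $\kappa*U_{\mathcal J}$ and its gradient are bounded by a multiple of $\norm{\pro v^{-2s}U_{\mathcal J}}_{L^2_v}=2^{-\frac{d-1}2}\norm u_{L^2_\theta}$. The support of $1-\chi$ is a compact subset of the smooth chart $\mathcal J$, so
\[
\norm{(1-\chi)u}_{H^s_\theta}\lesssim\norm u_{L^2_\theta}+\norm{(-\Delta_v)^\nu U_{\mathcal J}}_{L^2_v}.
\]

\smallskip\noindent
\textit{Near the pole.} It remains to show that $w=\chi u$ satisfies $\norm w_{L^2(Q;H^s_\theta)}\lesssim N$. By the Cauchy--Schwarz inequality, the commutator
\[
K\psi:=\I(\chi\psi)-\chi\I(\psi)=\psi\,\I(\chi)+\int\big(\chi(\theta')-\chi(\theta)\big)\big(\psi(\theta')-\psi(\theta)\big)\,b_s(\theta,\theta')\dd\theta'
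\]
is bounded from $H^s_\theta$ to $L^2_\theta$. Its adjoint $K^*$ is then bounded from $L^2_\theta$ to $H^{-s}_\theta$. Using test functions $\chi\psi$ in \eqref{weak}, we find
\[
Xw=\I(w)+K^*u+\theta_d\,\chi g\,\delta_{x_d=0}\qquad\text{in }(t_0,t_1)\times\R^d\times\Sp.
\]
Convolve with a product of nonnegative mollifiers in $\bar x$ and in $x_d$. The resulting function $w_\epsilon$ lies in $\mathcal C_tL^2_{x,\theta}$ together with $\nabla_xw_\epsilon$, and $(\partial_t-\I)w_\epsilon\in L^2_{t,x}H^{-s}_\theta$. This implies $w_\epsilon\in L^2_{t,x}H^s_\theta$. Indeed, $\I$ commutes with rotations, hence with the projection $\Pi_n$ on spherical harmonics of degree at most $n$, and $-\pro{\I(\varphi),\varphi}\gtrsim[\varphi]^2$ for real $\varphi$. So pairing $(\partial_t-\I)w_\epsilon$ with $\Pi_nw_\epsilon$ bounds $\Pi_nw_\epsilon$ in $L^2_{t,x}H^s_\theta$ uniformly in $n$.

Recalling that $\theta_d>0$ on the support of $w_\epsilon$, we may thus define the finite quantities
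\[
A(z)^2:=\int_{\{x_d=z\}}\theta_d\,w_\epsilon^2\dd t\dd\bar x\dd\theta,\qquad Y:=\sup_{z\in\R}A(z)+\norm{w_\epsilon}_{L^2_{t,x}H^s_\theta}.
\]
Pair the equation of $w_\epsilon$ with $w_\epsilon$ on $\{x_d<z\}$. The term coming from $K^*u$ is $\lesssim NY$. The term coming from $g$ is at most $\norm{\theta_d^{1/2}\chi g}_{L^2(\Sigma_-)}\sup A\lesssim NY$, because the mollifier in $x_d$ has integral one. Dropping the nonnegative term at $t_1$, we obtain
\[
A(z)^2+\int_{t_0}^{t_1}\!\int_{\{x_d<z\}}[w_\epsilon]^2\dd x\dd t\lesssim N^2+NY\qquad\text{for all }z\in\R.
\]
Hence $Y^2\lesssim N^2+NY$, that is, $Y\lesssim N$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
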